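\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbf T}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
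\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[The structure of plus and minus Selmer groups]{The Structure of Plus and Minus Selmer Groups of Modular Forms at Supersingular Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\ge2$ with $a_p=0$. The main conjecture of Kobayashi and Lei, which Lei proved for CM forms over $\QQ$, predicts the characteristic ideals of the plus and minus Selmer groups of $f$. We describe the modules themselves, using the $p$-adic $L$-functions of the twists of $f$ by Dirichlet characters of $p$-power order. Under a residual assumption which holds whenever $p+1\nmid k-1$, we find all their elementary divisors when $f$ has CM. For arbitrary $f$, and without assuming the main conjecture, the same formulae hold once the common factor of the plus and minus series is cancelled. For forms of minimal level, outside one dihedral case, we describe the modules up to isomorphism.
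\end{abstract}
\maketitle

\section{Introduction}

A main conjecture computes a characteristic ideal, and a characteristic ideal does not distinguish $\Lambda/(x^2)$ from $\Lambda/(x)\oplus\Lambda/(x)$. One may ask whether $L$-values see the difference. In this paper, we show that they do for the Selmer groups of modular forms at supersingular primes.

Let $p$ be an odd prime, $k_\infty=\QQ(\mu_{p^\infty})$ and $G_\infty=\Gal(k_\infty/\QQ)=\Delta\times\Gamma$, where $\Gamma\cong\ZZ_p$ has generator $\gamma$. We write $\chi$ for the cyclotomic character and $u=\chi(\gamma)$. Let $f=\sum a_nq^n$ be a normalised newform of weight $k\ge2$, level $N$ and character $\epsilon$, with $p\nmid N$ and $a_p=0$. Let $\OO$ be the ring of integers of a large enough finite extension of $\QQ_p$, with uniformiser $\varpi$ and residue field $\FF$, and let $\Lambda=\OO[[\Gamma]]$. We fix an arbitrary character $\theta$ of $\Delta$ and pass to $\theta$-components throughout.

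Pollack \cite{Pol} attached to $f$ two bounded $p$-adic $L$-functions $L_p^\pm$. Kobayashi \cite{Kob} for elliptic curves, and Lei \cite{Lei} in higher weight, constructed Coleman maps $\col^\pm$ and Selmer groups whose Pontryagin duals $X^\pm$ are $\Lambda$-torsion. Let $g^\pm$ be a greatest common divisor of the values of $\col^\pm$. It is a purely local factor. The main conjecture of \cite[\S6.4]{Lei} reads as follows.

\begin{conjecture}\label{mc}
$\Char_\Lambda(X^\pm)=(L_p^\pm/g^\pm)$.
\end{conjecture}

For $\theta=1$, this is due to Pollack and Rubin \cite{PR} for CM elliptic curves, and to Lei \cite[\S7]{Lei} for forms with rational coefficients and CM by a field of class number one. For CM forms after inverting $p$, see \cite{HP} and \cite{BT}. For cases without CM, see \cite{BSTW} and \cite{CLW}.

Finer information has usually come from Kolyvagin's derivative construction. Kurihara \cite{Kur} expressed higher Fitting ideals in terms of $L$-values in the ordinary case, and further structure theorems are given in \cite{MR}, \cite{Ohs} and \cite{Kim}. Over $\QQ$, that method needs an element of $G_{k_\infty}$ whose coinvariants on the Galois lattice are free of rank one. A CM form of trivial character has no such element, and we do not use one.

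Let $T$ be a stable lattice in $V_f^*=V_{\bar f}(k-1)$, in the notation of \cite{Lei}, and let $\bar T=T/\varpi T$. The following is in force throughout the paper.
\begin{itemize}
\item {\bf Assumption (1)}: $\bar T$ is absolutely irreducible, and its restriction to $G_{\QQ_p(\mu_{p^\infty})}$ has no trivial Jordan--H\"older factor.
\end{itemize}
By \cite[Proposition~4.1.4]{BLZ}, it holds if $p+1\nmid k-1$, and so for every even $k$. For statements finer than pseudo-isomorphism, we also use the following.
\begin{itemize}
\item {\bf Assumption (2)}: The Serre conductor of $\bar T$ is $N$, and $\bar T\otimes\theta^{-1}$ has no non-zero symmetric $G_\QQ$-equivariant pairing into $\FF(1)$.
\end{itemize}
The second condition can fail only if $\bar T$ is induced from a real quadratic field.

We now define the analytic objects. Call a prime $\ell\nmid Np$ \emph{$n$-admissible} if $\ell\equiv1\bmod p^n$, every prime factor of $Np$ is a $p^n$th power modulo $\ell$, and $1-a_\ell+\epsilon(\ell)\in\OO^\times$. A \emph{modulus of level $n$} is an ordered product $m=\ell_1\cdots\ell_r$ of distinct $n$-admissible primes, together with surjections $\lambda_j:\Gal(\QQ(\mu_{\ell_j})/\QQ)\to\ZZ/p^n\ZZ$. These cut out a quotient $G_m=(\ZZ/p^n\ZZ)^r$ of $G_\QQ$, and we write
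\[
\Omega=\Lambda[[Y_1,\dots,Y_r]],\qquad \Lambda_m=\Lambda[G_m]=\Omega/\big((1+Y_j)^{p^n}-1\big)_j.
\]
The function $L_p^\pm$ is determined by its values $C^\pm(\psi)L(f,\psi^{-1},k-1)$ at the characters $\chi^{k-2}\psi$ extending $\theta$. Here $\psi$ has conductor $p^s$ with $s\ge2$ and $(-1)^s=\pm1$, and the non-zero constant $C^\pm(\psi)$ includes a period. There is a unique $L_m^\pm\in\Lambda_m[1/p]$ such that
\begin{equation}\label{interp}
L_m^\pm(\chi^{k-2}\psi\xi)=C^\pm(\psi)\,L^{(m)}(f,\psi^{-1}\xi^{-1},k-1)
\end{equation}
for these $\psi$ and all characters $\xi$ of $G_m$, where $L^{(m)}$ omits the Euler factors at $m$. With the periods of Section~\ref{zeta}, the element $\LL_m^\pm=L_m^\pm/g^\pm$ lies in $\Lambda_m$.

A \emph{limit pair} $(\LL^+,\LL^-)\in\Omega^2$ is a limit of $(\LL_m^+,\LL_m^-)$ along a sequence of moduli with $r$ fixed and $n\to\infty$. Since $\Omega$ is compact, every such sequence has a convergent subsequence. For $F\in\Omega$, let $c_i(F)\subset\Lambda$ be the ideal generated by the coefficients of $F$ of total degree at most $i$. We put
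\[
\Theta_i^\pm=\sum c_i(\LL^\pm),
\]
summed over all limit pairs. Then $\Theta_0^\pm=(L_p^\pm/g^\pm)$. Let $\cc=(\gamma-u^{(k-2)/2})$ be the central prime of $\Lambda$.

\begin{theorem}\label{A}
Let $f$ have CM. For every $\theta$ and either sign, we have:
\begin{itemize}
\item[(a)] $\Theta_i^\pm\subset\Fitt_i(X^\pm)$ for all $i$, and $\Theta_0^\pm=\Char_\Lambda(X^\pm)$.
\item[(b)] Let $\qq$ be a prime of height one, possibly $(\varpi)$, and write $X^\pm_\qq\cong\bigoplus_{i\ge1}\Lambda_\qq/\qq^{e_i}$ with $e_1\ge e_2\ge\cdots$. If $\qq\ne\cc$, then
\[
e_i=\ord_\qq\Theta_{i-1}^\pm-\ord_\qq\Theta_i^\pm\qquad(i\ge1).
\]
For $\qq=\cc$, the same holds with $i\mapsto\ord_\qq\Theta_i^\pm$ replaced by its greatest convex minorant.
\item[(c)] Suppose that assumption (2) holds, that $\bar T\otimes\theta^{-1}$ is not isomorphic to its Tate dual, and that the image of $\col^\pm$ is principal. Then $\Fitt_i(X^\pm)=\Theta_i^\pm$ for all $i$.
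\end{itemize}
\end{theorem}

Thus Conjecture~\ref{mc} is the first of a sequence of formulae which together give $X^\pm$ up to pseudo-isomorphism. There is no condition on the coefficient field or on the class number.

For general $f$, we write the fraction $\LL^+/\LL^-$ in lowest terms. That is, we put $P^\pm=\LL^\pm/\gcd(\LL^+,\LL^-)$ in the factorial ring $\Omega$. In Section~\ref{choice}, we single out \emph{generic} limit pairs by Chebotarev conditions on the primes $\ell_j$, and show that they exist.

\begin{theorem}\label{B}
Let $f$ be arbitrary, with or without CM. Then
\[
\Char_\Lambda(X^\pm)=\bigcap P^\pm(0)\Lambda,
\]
where the intersection is over all limit pairs. For a generic limit pair, the assertions (a), (b) and (c) of Theorem~\ref{A} hold with $c_i(P^\pm)$ in place of $\Theta_i^\pm$.
\end{theorem}

Using both signs at once, we can go beyond pseudo-isomorphism. We regard $\Lambda$ as the quotient $\Omega/(Y_1,\dots,Y_r)$.

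\begin{theorem}\label{C}
Let $f$ be arbitrary, suppose that assumption (2) holds, and take a generic limit pair. At most two primes of $\Omega$ are minimal over $(P^+,P^-)$ and meet $\Lambda$ only in $0$. The set of these primes can be written as $\{I,J\}\setminus\{\Omega\}$ in such a way that, for both signs,
\[
X^\pm\cong(J/P^\pm\Omega)\otimes_\Omega\Lambda .
\]
If the image of $\col^\pm$ is principal, the same formula with $I$ gives the Iwasawa adjoint $\operatorname{Ext}^1_\Lambda(X^\pm,\Lambda)$. If $f$ has CM, one may take $P^\pm=\LL^\pm$.
\end{theorem}

We do not prove Conjecture~\ref{mc} for forms without CM. We show that it is equivalent to the existence of a coprime limit pair, and that it implies all of Theorem~\ref{A} (Corollary~\ref{equiv}). Residually reducible forms are not treated.

The idea of the proof is that $X^\pm$ has a square presentation matrix, which is deformed by twisting. For suitable $\ell_j$, the deformation is so general that its determinant remembers the original matrix. The linear terms are tame height pairings of the kind introduced by Mazur and Tate \cite{MT}. To control them, we evaluate a cochain at a Frobenius element and vary it by commutators. This device is used at the prime $(\varpi)$ by Xu \cite{Xu}, who credits it to Fan and Wan and to a manuscript of OpenAI, in order to prove Euler system divisibilities without a big image hypothesis. We adapt it to all non-zero primes of $\Lambda$, including self-dual ones, and to local conditions. The ideals $\Theta_i^\pm$ are modelled on those of \cite{Kur}. Limit pairs are obtained by Taylor--Wiles patching and are related to the horizontal $p$-adic $L$-functions of \cite{KN}. The link between pairs of $p$-adic $L$-functions and cycles of codimension two goes back to \cite{BCG} and \cite{LP}.

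Section~\ref{background} collects the results which we quote. We construct the matrices in Section~\ref{pres} and compute their linear terms in Section~\ref{linear}. The results for arbitrary $f$ are proved in Section~\ref{structure}, and those for CM forms in Section~\ref{CM}.

\section{Background}\label{background}

\subsection{Galois representations}
Let $S$ be the set of primes dividing $Np$. For a finite set of primes $\Sigma\supset S$, let $G_\Sigma$ be the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma\cup\{\infty\}$. We write $G_v$ for a decomposition group at $v$.

Let $[\cdot]:G_\QQ\to G_\infty\to\Lambda^\times$ be the character which is $\theta$ on $\Delta$ and tautological on $\Gamma$. We put $\TT=T\otimes\Lambda$, with $G_\QQ$ acting on $\Lambda$ by $[\cdot]^{-1}$. For a modulus $m$, let $\TT_m=\TT\otimes_\Lambda\Lambda_m$, with the additional action of $g\in G_\QQ$ by $\prod_j(1+Y_j)^{-\lambda_j(g)}$. We allow $m=1$. By admissibility,
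\begin{equation}\label{split}
\lambda_j|_{G_v}=0\qquad(v\in S).
\end{equation}

For a $\Lambda$-algebra $R$, we write $T_R=\TT\otimes R$ and $T_R^*=\Hom_R(T_R,R)(1)$. Let $\mm$ be the maximal ideal of $\Lambda$. If $\qq$ is a non-zero prime with residue field $\kappa(\qq)$, then $W_\qq=T_{\kappa(\qq)}$ is absolutely irreducible. We call $\qq$ \emph{self-dual} if $W_\qq\cong W_\qq^*$. The resulting pairing on $W_\qq$ is then alternating or symmetric.

\begin{lemma}\label{selfdual}
A self-dual prime of height one equals $\cc$, and its pairing is alternating.
\end{lemma}
\begin{proof}
Comparing determinants on inertia at $p$ gives $\gamma^4=u^{2k-4}$ in $\Lambda/\qq$. As $p$ is odd, $\qq=\cc$. Suppose that the pairing is symmetric. Complex conjugation multiplies it by $-1$, so its eigenlines are the two isotropic lines. These are permuted by $G_\QQ$, so $W_\qq$ is induced from a real quadratic field. This is impossible in weight $k\ge2$.
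\end{proof}

The same argument at $\mm$ justifies the comment after assumption (2).

\subsection{Coleman maps and Selmer groups}
By assumption (1) and local duality, $H^2(G_p,\TT)=0$ and $H=H^1(G_p,\TT)$ is free of rank two over $\Lambda$. We fix a basis of $H$.

The maps $\col^\pm:H\to\Lambda[1/p]$ are the two coordinates of Perrin-Riou's regulator, divided by Pollack's logarithms \cite[\S3]{Lei}. We use the regulator of \cite{LLZ11} and \cite[Appendix~B]{LZ}, whose definition and values at ramified characters need no condition on the eigenvalues of Frobenius. The value of $\col^\pm(z)$ at $\chi^{k-2}\psi$, for $\psi$ as in \eqref{interp}, is a fixed non-zero multiple of the dual exponential of the corresponding specialisation of $z$. The regulator is injective, as $T$ has no invariants over $\QQ_p(\mu_{p^\infty})$. We can therefore write
\begin{equation}\label{col}
\col^\pm(z)=g^\pm\det(z,n^\pm),\qquad \delta:=\det(n^+,n^-)\ne0,
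\end{equation}
where $n^\pm\in H$ has coprime coordinates. Thus $\ker\col^\pm=\Lambda n^\pm$, and the image of $\col^\pm$ is principal if and only if $n^\pm$ is part of a basis.

\begin{remark}
Up to a constant, $g^\pm$ is a product of factors $\gamma-u^j$ with $0\le j\le k-2$; see \cite{LLZ11} and \cite[Appendix~A]{HL}. Such factors can occur for $\theta=1$ when $k>2$, so the constant $p^{s^\pm}$ in \cite[\S7.4]{Lei} should be read as $g^\pm$.
\end{remark}

For a submodule $\NN\subset H$, consider the classes in $H^1(G_S,\TT^\vee(1))$ which vanish at the primes dividing $N$ and are orthogonal to $\NN$ at $p$. We write $X_\NN$ for the Pontryagin dual of this group, and $X^\pm=X_{\Lambda n^\pm}$. This is the description of the plus and minus Selmer groups in \cite[\S6.3]{Lei}, which we take as the definition, following \cite{LLZ10}.

\subsection{Zeta elements}\label{zeta}
By \eqref{split}, $H^1(G_p,\TT_m)=H\otimes\Lambda_m$, and we extend $\col^\pm$ to it linearly. Let $S(m)$ be the union of $S$ and the primes dividing $m$.

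\begin{theorem}\label{kato}
Under the notation above, we have:
\begin{itemize}
\item[(a)] $H^1(G_S,\TT)$ is torsion-free of rank one, and $L_p^\pm\ne0$.
\item[(b)] For a suitable period, independent of $m$, there are classes $z_m\in H^1(G_{S(m)},\TT_m)$ such that $L_m^\pm=\col^\pm(\loc_pz_m)$ satisfies \eqref{interp}.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), see \cite[Theorem~12.4]{Kato} and \cite[\S6.3.2]{Lei}. If $f$ has no CM, the $z_m$ are Kato's zeta elements, with the period attached to a generator of the relevant eigenspace of complex conjugation on $T$. They are integral because $\bar T$ is irreducible. See \cite[Theorem~12.5 and \S13]{Kato}, and \cite[\S3]{Nak} for their form at tame level $m$. If $f$ has CM, we use elliptic units and the period of the Hecke character, as in \cite[\S7]{Lei}. These classes are recalled in Section~\ref{EU}.
\end{proof}

Let $m\ell$ be a modulus. By \eqref{interp}, the image of $\LL_{m\ell}^\pm$ in $\Lambda_m$ is $\LL_m^\pm$ times an Euler factor which reduces to $1-a_\ell+\epsilon(\ell)$ in $\FF$. Hence
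\begin{equation}\label{norm}
\LL_{m\ell}^\pm\longmapsto(\text{a unit})\cdot\LL_m^\pm .
\end{equation}
In particular, $\LL^\pm(0)$ is a unit multiple of $L_p^\pm/g^\pm$ for every limit pair.

\subsection{Some linear algebra}
Let $A_1,\dots,A_r:V\to V'$ be linear maps between finite-dimensional spaces over a field $\kappa$. We call the matrix of linear forms $\sum Y_jA_j$ \emph{full} if the $A_j$ span $\Hom(V,V')$. It is \emph{$1$-generic} if, over $\bar\kappa$, for every non-zero vector $x$ and every non-zero linear form $\varphi$, some $\varphi(A_jx)$ is non-zero. Full matrices are $1$-generic. So are the submatrices of a $1$-generic matrix, in any bases.

\begin{theorem}\label{eis}
Let $s\ge1$.
\begin{itemize}
\item[(a)] The maximal minors of a $1$-generic $s\times s'$ matrix, where $s\le s'$, generate a prime ideal of height $s'-s+1$. In particular, a square $1$-generic matrix has non-zero determinant.
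\item[(b)] (Hilbert--Burch.) Let $B$ be an $(s+1)\times s$ matrix over a regular ring whose maximal minors generate an ideal $J$ of height at least two. Then $v\mapsto\det(B|v)$ induces an isomorphism $\coker B\cong J$.
\end{itemize}
\end{theorem}
\begin{proof}
\cite[Theorems~6.4 and 3.2]{Eis}.
\end{proof}

Let $M=M^0+\sum Y_jM^{(j)}+\cdots$ be a matrix over $\Omega$, and let $\qq$ be a prime of $\Lambda$. The \emph{linear part of $M$ at $\qq$} is the matrix of linear forms given by the induced maps
\[
M^{(j)}:\ker(M^0\otimes\kappa(\qq))\longrightarrow\coker(M^0\otimes\kappa(\qq)).
\]
Over the localisation of $\Omega$ at $\mathfrak Q=(\qq,Y_1,\dots,Y_r)$, row and column operations give
\begin{equation}\label{schur}
M\sim\mathrm{Id}\oplus M',
\end{equation}
where $M'$ has entries in $\mathfrak Q$. The terms of degree one in $M'\bmod\qq$ form the linear part of $M$ at $\qq$.

\section{Presentations of the Selmer groups}\label{pres}

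In this section, we attach matrices over $\Omega$ to a limit pair. From now on, $\NN$ denotes one of the four modules $0$, $\Lambda n^+$, $\Lambda n^-$ and $H$. For perfectness, base change and duality of Galois cohomology complexes, we refer to \cite{Nek} and \cite[\S1.6]{FK}.

\subsection{Selmer complexes}
Put $\NN_p=\NN$, and $\NN_v=H^1(G_v,\TT)$ for $v\mid N$. Let $U_v$ be a finite free resolution of $\NN_v$, placed in degrees $\le1$. Since $H^0(G_v,\TT)=0$, there is a map $U_v\to C^\bullet(G_v,\TT)$ inducing the inclusion on $H^1$. Let $U_v^-$ be its cone. Using \eqref{split}, we define
\[
C_\NN(m)=\operatorname{Cone}\Big(C^\bullet(G_{S(m)},\TT_m)\oplus\bigoplus_{v\in S}U_v\otimes\Lambda_m\to\bigoplus_{v\in S}C^\bullet(G_v,\TT_m)\Big)[-1]
\]
and $C_\NN=C_\NN(1)$. Tensor products of complexes are derived.

If $\ell\mid m$, then $\ell\equiv1\bmod p$ and $\Fr_\ell$ has no eigenvalue $1$ on $T_\FF$. Hence the local and the unramified cohomology of $T_\FF$ at $\ell$ vanish. By Nakayama's lemma, $\RG(G_\ell,\TT_m)=0$, and inflation gives an isomorphism
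\begin{equation}\label{control}
C_\NN\cong C_\NN(m)\otimes_{\Lambda_m}\Lambda .
\end{equation}
We also have two exact triangles
\begin{gather}
\RG_c(G_{S(m)},\TT_m)\to C_\NN(m)\to\bigoplus_{v\in S}U_v\otimes\Lambda_m,\label{t1}\\
C_\NN(m)\to\RG(G_{S(m)},\TT_m)\to\bigoplus_{v\in S}U_v^-\otimes\Lambda_m.\label{t2}
\end{gather}

\begin{lemma}\label{complex}
Under the notation above, we have:
\begin{itemize}
\item[(a)] $C_\NN(m)$ is represented by a complex $\Lambda_m^a\to\Lambda_m^b$ in degrees $1$ and $2$, with $a-b=\operatorname{rank}\NN-1$.
\item[(b)] $H^2(C_\NN(m))$ is the quotient of $H^2_c(G_{S(m)},\TT_m)$ by the images of the $\NN_v\otimes\Lambda_m$. In particular, $H^2(C_\NN)=X_\NN$.
\item[(c)] $H^1(C_\NN)=0$ if $\NN=\Lambda n^\pm$.
\item[(d)] The map $H^1(C_\NN\otimes\kappa(\qq))\to H^1(G_S,W_\qq)$ is injective if $\qq$ has height one. It is also injective for $\qq=\mm$ if assumption (2) holds and $H/\NN$ is free.
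\end{itemize}
\end{lemma}
\begin{proof}
The cohomology of $U_v^-$ consists of the torsion-free module $H^1(G_v,\TT)/\NN_v$ in degree $1$ and $H^2(G_v,\TT)$ in degree $2$. Their projective dimensions are at most $1$ and $2$ respectively, so $U_v^-\otimes\FF$ has no cohomology in negative degrees. Since $H^0(G_S,T_\FF)=0$, triangle \eqref{t2} shows that $C_\NN\otimes\FF$ has none in degrees $\le0$. Since $H^3_c(G_S,T_\FF)$ is dual to $H^0(G_S,T_\FF^*)=0$, triangle \eqref{t1} shows that it has none in degrees $\ge3$. With \eqref{control} and the Euler characteristic formulae, this gives (a).

Part (b) follows from \eqref{t1} and Poitou--Tate duality. By \eqref{t2}, the group in (c) is the kernel of $\col^\pm\circ\loc_p$ on $H^1(G_S,\TT)$, which vanishes by Theorem~\ref{kato}.

The kernel in (d) is a quotient of $\bigoplus_vH^0(U_v^-\otimes\kappa(\qq))$. It therefore vanishes if
\[
\operatorname{Tor}_1^\Lambda(H/\NN,\kappa(\qq))=0\quad\text{and}\quad\operatorname{Tor}_2^\Lambda(H^2(G_v,\TT),\kappa(\qq))=0\text{ for }v\mid N.
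\]
This is clear if $\Lambda_\qq$ is a discrete valuation ring. Under assumption (2), the conductor at $v$ does not drop modulo $\varpi$, so the inertia coinvariants $T_{I_v}$ are $\OO$-free. Then $H^2(G_v,\TT)$ is the cokernel of the injective endomorphism $\Fr_v-1$ of the free module $T(-1)_{I_v}\otimes\Lambda$. Its $\operatorname{Tor}_2$ vanishes, which settles the case $\qq=\mm$.
\end{proof}

\subsection{Passage to the limit}
We fix a minimal complex representing $C_\NN$, with matrix $M^0_\NN$. A quasi-isomorphism of minimal complexes is an isomorphism. We can therefore represent $C_\NN(m)$ by a matrix $M_{\NN,m}$ which reduces to $M_\NN^0$, compatibly with \eqref{control}.

Write $B_m=M_{0,m}$, which has size $(d+1)\times d$ for some $d\ge0$. We lift the boundary map $H\to H^2(C_0(m))=\coker B_m$ to a $\Lambda$-linear map $v_m:H\to\Lambda_m^{d+1}$ whose reduction to $\Lambda^{d+1}$ is independent of $m$. By Lemma~\ref{complex}(b),
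\begin{equation}\label{columns}
\coker M_{\NN,m}\cong\coker\big(B_m\,|\,v_m(\NN)\big),
\end{equation}
where the images of a basis of $\NN$ are adjoined as columns.

Take a sequence of moduli defining a limit pair. We lift all these matrices to $\Omega$ and pass to a subsequence along which they converge. Call the limits $M_\NN$, $B$ and $v$, and put
\[
D^\pm=\det\big(B\,|\,v(n^\pm)\big).
\]
Let $I$ and $J$ be the ideals of maximal minors of $M_H$ and $B$ respectively, an empty minor being $1$.

\begin{proposition}\label{limit}
For every limit pair, we have:
\begin{itemize}
\item[(a)] $D^\pm$ is a unit multiple of $\det M_{\Lambda n^\pm}$, and $I$ is the ideal of maximal minors of $(B\,|\,v(H))$.
\item[(b)] The matrices $M_{\Lambda n^\pm}$ and $(B\,|\,v(n^\pm))$ reduce to presentations of $X^\pm$, and $D^\pm(0)$ is a non-zero generator of $\Char_\Lambda(X^\pm)$.
\item[(c)] $\LL^-D^+=\LL^+D^-$.
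\item[(d)] A prime of $\Omega$ not containing $\delta$ contains both $D^+$ and $D^-$ if and only if it contains $I$ or $J$.
\end{itemize}
\end{proposition}
\begin{proof}
The kernels of $\Omega\to\Lambda_m$ tend to zero and ideals of $\Omega$ are closed. Hence the equality of Fitting ideals given by \eqref{columns} passes to the limit, which is (a). Part (b) follows from \eqref{columns} and Lemma~\ref{complex}(b),(c).

The class $\loc_pz_m$ maps to zero in $\coker B_m$, because $z_m$ is global and $\NN_v$ is the whole of $H^1(G_v,\TT)$ for $v\mid N$. So $\det(B_m\,|\,v_m(\loc_pz_m))=0$. By \eqref{col} and Cramer's rule,
\[
\delta\cdot\loc_pz_m=\LL_m^-\,n^+-\LL_m^+\,n^-.
\]
Substituting and taking the limit gives (c).

Finally, $D^\pm\in J$ by expansion along the last column. Let $\mathfrak P$ be a prime which contains neither $J$ nor $\delta$. Over $\Omega_{\mathfrak P}$, the map $\det(B\,|\,\cdot)$ identifies $\coker B$ with $\Omega_{\mathfrak P}$, and $n^+,n^-$ form a basis of $H\otimes\Omega_{\mathfrak P}$. By (a), $I\Omega_{\mathfrak P}=(D^+,D^-)\Omega_{\mathfrak P}$. This proves (d).
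\end{proof}

\section{Linear parts of the matrices}\label{linear}

In this section, we show that the linear parts of the $M_\NN$ can be made $1$-generic. We fix $\NN$ and a non-zero prime $\qq$, and write $R=\Lambda/\qq$, $\kappa=\kappa(\qq)$ and $W=W_\qq$. We also fix a generator of $\ZZ_p(1)$.

\subsection{An explicit formula}
Let $\tilde x\in\ker(M_\NN^0\otimes R)$, and let $\varphi:\coker(M_\NN^0\otimes R)\to R$ be linear. Let $x$ be a cocycle representing the image of $\tilde x$ in $H^1(G_S,T_R)$. Since $H^3_c(G_S,T_R)=0$, Poitou--Tate duality gives
\[
\Hom_R(H^2_c(G_S,T_R),R)=H^1(G_S,T_R^*).
\]
By Lemma~\ref{complex}(b), $\varphi$ is thus given by pairing with a cocycle $y$ with values in $T_R^*$, and $\varphi\mapsto[y]$ is injective.

At each $v\in S$, the class of $x$ comes from $H^1(U_v\otimes R)$, and $y$ is orthogonal to the image of this group. So $x\cup y$ is locally trivial. The group $H^2(G_S,R(1))$ injects into the sum of the local groups, by Kummer theory and the Hasse principle for the Brauer group, since $\ZZ[1/Np]$ is principal. Hence $x\cup y=dw$ for a continuous cochain $w:G_S\to R(1)$. For $\sigma\in G_S$ with $\sigma-1$ invertible on $T_R$, we define
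\begin{equation}\label{h}
h(\sigma)=w(\sigma)-\big\langle(\sigma-1)^{-1}x(\sigma),\,y(\sigma)\big\rangle\in R.
\end{equation}
This is continuous in $\sigma$ and involves no modulus.

\begin{lemma}\label{height}
Let $m$ be a modulus of level $n$, and let $M^{(j)}$ be the coefficient of $Y_j$ in $M_{\NN,m}$, which is defined modulo $p^n$. For any Frobenius element $\Fr_{\ell_j}$, there is $\nu\in\ZZ_p^\times$, independent of $\tilde x$ and $\varphi$, such that
\[
\varphi(M^{(j)}\tilde x)\equiv\nu\,h(\Fr_{\ell_j})\mod\mm^n.
\]
\end{lemma}
\begin{proof}
Put $R'=R/\mm^n$ and $\lambda=\lambda_j$. We specialise $\Lambda_m$ to $R'[Y_j]/(Y_j^2)$, sending the other variables to $0$. Then $M^{(j)}$ induces the connecting map $H^1(C_\NN\otimes R')\to H^2(C_\NN\otimes R')$. By \eqref{split}, the local terms at $S$ are not deformed. So, up to sign, $\tilde x$ is sent to the class of the cocycle $\alpha=\lambda\cup x$, with zero local components at $S$.

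We recall how the duality pairing is computed. Suppose that $\alpha|_{G_v}=da_v$ for $v\in S(m)$, and that $\alpha\cup y=d\beta$. Then the pairing of the compactly supported class $(\alpha,(a_v))$ with $y$ is, up to a universal sign,
\[
\sum_{v\in S(m)}\inv_v(a_v\cup y-\beta).
\]
This is compatible with inflation from $G_S$, as unramified $2$-cocycles have invariant $0$.

We take $\beta=-\lambda\cup w$. For $v\in S$, we have $a_v=0$ and $\beta|_{G_v}=0$. For $v\mid m$, the local cohomology of $T_{R'}$ vanishes, so the choice of $a_v$ is immaterial. There $x|_{G_v}=dt_v$ with $t_v=(\Fr_v-1)^{-1}x(\Fr_v)$, and we take $a_v=-\lambda\cup t_v$. The term at $v$ is then
\[
\inv_v\big(\lambda\cup(w-t_v\cup y)\big).
\]
Here $w-t_v\cup y$ is an unramified homomorphism $G_v\to R'(1)$, with value $h(\Fr_v)$ at Frobenius. If $v\ne\ell_j$, then $\lambda$ is also unramified and the term vanishes. If $v=\ell_j$, then $\lambda$ maps inertia onto $\ZZ/p^n\ZZ$. By local class field theory, the term is $h(\Fr_v)$ times a unit which depends only on $\lambda$ and the place above $v$.
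\end{proof}

\subsection{Choice of the auxiliary primes}\label{choice}
Let $\GG\subset G_S$ be the subgroup fixing $\QQ(\mu_{p^\infty},q^{1/p^\infty}:q\in S)$, and let $\GG_0$ be the kernel of its action on $W$. Then $\GG_0$ also acts trivially on $W^*$. Let $\mathcal U$ be the set of $\sigma\in\GG$ with no eigenvalue $1$ on $\bar T$. A prime outside $S$ with a Frobenius element close enough to a given element of $\mathcal U$ is $n$-admissible.

\begin{lemma}\label{group}
The set $\mathcal U$ is not empty. The restriction map $H^1(G_S,W)\to\Hom(\GG_0,W)$ is injective, and likewise for $W^*$.
\end{lemma}
\begin{proof}
The restriction of $\bar T$ to the normal subgroup $\GG$ is semisimple. If $\mathcal U$ were empty, this restriction would be $1\oplus\det$ by Brauer--Nesbitt. By irreducibility, $\GG$ would then act trivially. This is impossible, because $G_S/\GG$ has a normal pro-$p$ subgroup with abelian quotient.

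Let $G$ be the image of $G_S$ in $GL(W)$. The kernel of $G_S/\GG_0\to G$ embeds in $G_S/\GG$. It therefore has a filtration with two abelian quotients, on which $G_S$ acts by $\chi$ and trivially. As $W$ has no stable line, this kernel admits no non-zero equivariant homomorphism to $W$. By inflation-restriction, it remains to show that $H^1(G,W)=0$. This holds if $G$ contains a scalar other than $1$, as it does when $\qq=(\varpi)$. If $\qq=\mm$, Dickson's theorem shows that $G$ either contains $-1$ or has order prime to $p$.

If $\kappa$ has characteristic zero, $G$ is a $p$-adic Lie group. Its Lie algebra $\mathfrak g$ acts faithfully and semisimply on $W$, so it is reductive. Since $V_f$ has infinite projective image, $W^{\mathfrak g}=0$. Hence $H^1(\mathfrak g,W)=0$, and Lazard's comparison theorem gives $H^1(G,W)=0$. The same arguments apply to $W^*$.
\end{proof}

We call $(\NN,\qq)$ \emph{good} if $\qq$ has height one, or if $\qq=\mm$, assumption (2) holds and $H/\NN$ is free.

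\begin{proposition}\label{generic}
Let $(\NN,\qq)$ be good. There are finitely many elements of $\mathcal U$ with the following property. Suppose that, along the sequence of moduli, each of them is the limit of Frobenius elements $\Fr_{\ell_j}$ for some $j$. Then the linear part of $M_\NN$ at $\qq$ is $1$-generic, and it is full if $\qq$ is not self-dual.
\end{proposition}
\begin{proof}
Let $\mathcal X$ be the kernel of $M_\NN^0\otimes\kappa$, and let $\mathcal Y$ be the dual of its cokernel. We have $\mathcal Y\subset H^1(G_S,W^*)$, and $\mathcal X\subset H^1(G_S,W)$ by Lemma~\ref{complex}(d). Choose bases defined over $R$, and a function \eqref{h} for each pair of basis vectors. This gives a bilinear form $\mathbf h(\sigma)$ on $\mathcal X\times\mathcal Y$ for each $\sigma\in\mathcal U$. Let $\mathcal V$ be the $\kappa$-span of these forms, and choose finitely many $\sigma$ whose forms span it. If $\Fr_{\ell_j}\to\sigma$, Lemma~\ref{height} shows that the coefficient of $Y_j$ in the linear part is $\mathbf h(\sigma)$ times an element of $\ZZ_p^\times$. It therefore suffices to show that $\mathcal V$ is large enough.

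Let $g,g'\in\GG_0$ and $c=gg'g^{-1}g'^{-1}$. Then $x(c)=y(c)=0$. The relation $dw=x\cup y$ gives
\[
w(c)=w(gg')-w(g'g)=\langle x(g'),y(g)\rangle-\langle x(g),y(g')\rangle
\]
and $w(\sigma c)=w(\sigma)+w(c)$ for $\sigma\in\mathcal U$. Since $\sigma c\in\mathcal U$, the space $\mathcal V$ contains the form
\begin{equation}\label{comm}
\mathbf h(\sigma c)-\mathbf h(\sigma):(x,y)\longmapsto\langle x(g'),y(g)\rangle-\langle x(g),y(g')\rangle .
\end{equation}

\underline{Case 1, $W\not\cong W^*$}: Evaluation maps $\GG_0$ to $\Hom(\mathcal X,W)\oplus\Hom(\mathcal Y,W^*)$, and the span of the image is $G_S$-stable. If this span were proper, Schur's lemma would give a non-zero class in $\mathcal X$ or $\mathcal Y$ vanishing on $\GG_0$, contrary to Lemma~\ref{group}. The form \eqref{comm} is bilinear in the images of $g$ and $g'$, so we may replace these by arbitrary elements. Take $(0,\beta\otimes e^*)$ and $(\alpha\otimes e,0)$, where $\alpha$ and $\beta$ are linear forms and $\langle e,e^*\rangle=1$. We obtain $\alpha(x)\beta(y)$. Hence $\mathcal V$ contains all bilinear forms.

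\underline{Case 2, $W\cong W^*$}: We identify the two. By Lemma~\ref{selfdual} or assumption (2), $\langle\,,\rangle$ is alternating. Put $\mathcal Z=\mathcal X+\mathcal Y\subset H^1(G_S,W)$. As before, the image of $\GG_0$ spans $\Hom(\mathcal Z,W)$. Substituting $\alpha\otimes e$ and $\alpha\otimes e'$ in \eqref{comm}, where $\langle e',e\rangle=1$, we obtain $2\alpha(x)\alpha(y)$. So $\mathcal V$ contains the restrictions of all symmetric forms on $\mathcal Z$, and this remains true over $\bar\kappa$. Any two non-zero vectors pair non-trivially under some symmetric form, which proves $1$-genericity.
\end{proof}

Let $\mathcal Q$ consist of $\mm$ and the height one primes in the support of $X^+\oplus X^-$. Let $\sigma_1,\dots,\sigma_{r_0}$ be all the elements provided by Proposition~\ref{generic} for the finitely many good pairs with $\qq\in\mathcal Q$. We call a limit pair \emph{generic} if $r\ge r_0$ and, for suitable Frobenius elements, $\Fr_{\ell_j}\to\sigma_j$ for $j\le r_0$. By Chebotarev's theorem and compactness, generic limit pairs exist. Moreover, any sequence of moduli yields one after adding $r_0$ new primes and passing to a subsequence.

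\section{Structure of the Selmer groups}\label{structure}

In this section, $f$ need not have CM. Unless stated otherwise, the limit pair is generic.

\subsection{Cancelling the common factor}

\begin{proposition}\label{coprime}
The elements $D^+$ and $D^-$ are coprime. Hence $P^\pm$ is a unit multiple of $D^\pm$, and $\LL^\pm=UD^\pm$ for a single $U\in\Omega$.
\end{proposition}
\begin{proof}
Let $\pi$ be a common irreducible factor. Then $\pi(0)$ is a non-unit dividing $D^+(0)$, so it lies in a height one prime $\qq\in\mathcal Q$. Let $A$ be the localisation of $\Omega/\qq\Omega$ at $(Y_1,\dots,Y_r)$. It is a regular local ring with parameters $Y_j$, and $\pi$ maps to a non-unit of $A$.

By Proposition~\ref{generic}, Theorem~\ref{eis}(a) and \eqref{schur}, the image of $D^+$ in $A$ is non-zero. For the same reasons, each of $IA$ and $JA$ is either $A$ or of height at least two, since this holds for their ideals of initial forms. So $\pi\Omega$ contains neither $I$ nor $J$. Proposition~\ref{limit}(d) now shows that $\pi$ divides $\delta$. Primes of $\Lambda$ remain prime in $\Omega$, so $\pi\Omega=\qq\Omega$. This contradicts the non-vanishing of $D^+$ in $A$. The last assertions follow from Proposition~\ref{limit}(c).
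\end{proof}

\subsection{Fitting ideals}
The ideal $c_i(F)$ is the smallest ideal $\mathfrak a$ of $\Lambda$ such that $F\in\mathfrak a\Omega+(Y)^{i+1}$. So $c_i(F'F)\subset c_i(F)$ for every $F'$, and $c_i(F)$ is unchanged by changes of variables preserving the ideal $(Y)$. The same holds over $\Lambda_\qq$.

\begin{lemma}\label{fitting}
Let $M$ be a square matrix over $\Omega$ with $\det M^0\ne0$. Put $X=\coker M^0$ and $D=\det M$.
\begin{itemize}
\item[(a)] $c_i(D)\subset\Fitt_i(X)$ for all $i$.
\item[(b)] If the linear part at $\qq$ is full, then $c_i(D)\Lambda_\qq=\Fitt_i(X)\Lambda_\qq$ for all $i$.
\item[(c)] If $\qq$ has height one and the linear part at $\qq$ is $1$-generic, then $i\mapsto\ord_\qq\Fitt_i(X)$ is the greatest convex minorant of $i\mapsto\ord_\qq c_i(D)$.
\end{itemize}
\end{lemma}
\begin{proof}
Expand $D$ as a sum of products of an $s\times s$ minor of $M-M^0$ and the complementary minor of $M^0$. The first factor lies in $(Y)^s$ and the second in $\Fitt_s(X)$. This gives (a).

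For (b), we work in $\Lambda_\qq[[Y]]$ and replace $M$ by the matrix $M'$ of \eqref{schur}. The entries of $M'-M'(0)$ have linearly independent linear terms modulo $\qq$, so they are part of a system of variables. In these variables, the non-zero coefficients of $\det M'$ of degree $s$ are, up to sign, the non-zero minors of $M'(0)$ obtained by deleting $s$ rows and $s$ columns. They generate $\Fitt_s(X)\Lambda_\qq$.

For (c), we may assume that $M^0$ is diagonal over $\Lambda_\qq$, with entries of orders $e_1\ge e_2\ge\cdots$. We extend this sequence by zeros. Then $\ord_\qq\Fitt_i(X)=\sum_{j>i}e_j$. This is a convex function of $i$, with vertices at $0$ and at those $i$ for which $e_i>e_{i+1}$. Let $i>0$ be a vertex, and consider the part of $D$ of degree $i$. It is a sum over the principal minors of $M-M^0$ of size at most $i$. The minor on $\{1,\dots,i\}$ is multiplied by an element of order $\sum_{j>i}e_j$, and every other one by an element of larger order. Modulo $\qq$, the degree $i$ part of this minor is an $i\times i$ minor of the linear part, which is non-zero by Theorem~\ref{eis}(a). So the two functions agree at every vertex, and both vanish from the last vertex onwards. Together with (a), this proves (c).
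\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For any limit pair, Proposition~\ref{limit}(c) shows that $P^\pm$ divides $D^\pm$. Hence $\Char_\Lambda(X^\pm)\subset P^\pm(0)\Lambda$. For a generic pair, equality holds and $c_i(P^\pm)=c_i(\det M_{\Lambda n^\pm})$, by Proposition~\ref{coprime}. The remaining assertions are trivial at primes outside $\mathcal Q$. At primes in $\mathcal Q$, they follow from Lemma~\ref{fitting}, Proposition~\ref{generic} and Lemma~\ref{selfdual}. For (c), note that its hypotheses say that $(\Lambda n^\pm,\mm)$ is good and that $\mm$ is not self-dual.
\end{proof}

\begin{corollary}\label{equiv}
We always have $\Theta_i^\pm\subset\Fitt_i(X^\pm)$. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] Conjecture~\ref{mc} holds.
\item[(b)] Some limit pair is coprime.
\item[(c)] Every generic limit pair is coprime.
\item[(d)] All the assertions of Theorem~\ref{A} hold for $f$ and $\theta$.
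\end{itemize}
\end{corollary}
\begin{proof}
For a generic pair, $c_i(\LL^\pm)=c_i(UD^\pm)\subset\Fitt_i(X^\pm)$. By \eqref{norm}, any limit pair is obtained, up to units, from a generic one by setting some variables to zero. This proves the inclusion.

By Proposition~\ref{limit}(b), (a) says that $U(0)$ is a unit, that is, that $U$ is a unit. So (a) is equivalent to (c), which implies (b). If (b) holds, Theorem~\ref{B} gives $\Char_\Lambda(X^\pm)\subset\Theta_0^\pm$, and (a) follows. If (c) holds, then $c_i(P^\pm)\subset\Theta_i^\pm\subset\Fitt_i(X^\pm)$ for a generic pair, so Theorem~\ref{B} gives (d). Finally, (d) contains (a).
\end{proof}

The inclusion for $i=0$ is the divisibility of \cite{Kato} and \cite{Xu}.

\subsection{Isomorphism classes}
We now suppose that assumption (2) holds.

\begin{lemma}\label{prime}
Each of $I$ and $J$ is either $\Omega$ or a prime of height two which meets $\Lambda$ only in $0$.
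\end{lemma}
\begin{proof}
We treat $J$. The proof for $I$ is the same, with the transpose of $M_H$ in place of $B$. If $d=0$, then $J=\Omega$. Otherwise, the entries of $B$ lie in the maximal ideal of $\Omega$, by minimality. The associated graded ring of $\Omega$ is a polynomial ring over $\FF$ in the classes of $\varpi$, $\gamma-1$ and the $Y_j$. Let $B^*$ be the matrix of linear forms which $B$ defines in this ring.

On setting the first two variables to zero, $B^*$ becomes the linear part of $B$ at $\mm$. This is $1$-generic, since $(0,\mm)$ is good. Hence $B^*$ is also $1$-generic, and its maximal minors generate a prime $J^*$ of height two. By Theorem~\ref{eis}(b), the relations between these minors are generated by the columns of $B^*$. These lift to relations between the minors of $B$, namely the columns of $B$. It follows that $J^*$ is the whole ideal of initial forms of $J$. So the associated graded ring of $\Omega/J$ is a domain of dimension $r$, and $J$ is a prime of height two.

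Applying Theorem~\ref{eis}(a) to the linear part at $\mm$ gives $\dim\Omega/(J+\mm\Omega)\le r-2$. Therefore $\dim\Lambda/(J\cap\Lambda)\ge2$, and $J\cap\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{coprime}, we may take $P^\pm=D^\pm$. Lemma~\ref{prime} and Proposition~\ref{limit}(d) show that the set of primes in question is $\{I,J\}\setminus\{\Omega\}$. By Theorem~\ref{eis}(b), or trivially if $d=0$, we have $\coker B\cong J$, with $v(n^\pm)$ corresponding to $D^\pm$. Hence
\[
\coker\big(B\,|\,v(n^\pm)\big)\cong J/D^\pm\Omega .
\]
Setting $Y=0$ gives $X^\pm$, by Proposition~\ref{limit}(b).

If the image of $\col^\pm$ is principal, complete $n^\pm$ to a basis $n^\pm,n'$ of $H$. By Theorem~\ref{eis}(b), the transpose of $(B\,|\,v(n^\pm)\,|\,v(n'))$ has cokernel $I$, and the last basis vector corresponds to $D^\pm$ up to sign. So $I/D^\pm\Omega$ is presented by the transpose of $(B\,|\,v(n^\pm))$. At $Y=0$, this matrix presents $\operatorname{Ext}^1_\Lambda(X^\pm,\Lambda)$.

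The assertion for CM forms follows from Corollary~\ref{equiv} and Proposition~\ref{cmmc} below.
\end{proof}

\section{CM forms}\label{CM}

By Corollary~\ref{equiv}, it remains to construct the classes $z_m$ for a CM form and to verify Conjecture~\ref{mc} for it. As in \cite{PR} and \cite{Lei}, we descend from the two-variable main conjecture.

\subsection{Elliptic units}\label{EU}
Let $f$ have CM by $K$. Since $p\nmid N$ and $a_p=0$, the prime $p$ is inert in $K$. Let $\phi$ be the Hecke character of $\bar f$, with conductor $\ff$. By assumption (1), $T$ is unique up to scaling, so $T=\operatorname{Ind}_K^\QQ\OO(\eta)$ for a character $\eta$ of $\Gal(K(p^\infty\ff)/K)$.

For a modulus $m$, let $z_{p^\infty\ff m}$ be the norm-compatible system of elliptic units of \cite[\S15.5]{Kato}. It becomes integral after multiplication by $N\mathfrak a-\sigma_{\mathfrak a}$, for any ideal $\mathfrak a$ prime to $6p\ff m$. Kummer theory, twisting by a fixed basis of $\OO(\eta)(-1)$ and Shapiro's lemma send it to a class
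\[
z_m\in H^1(G_{S(m)},\TT_m).
\]
No denominator occurs. Indeed, $\bar T$ is irreducible, so the reduction of $\eta\theta^{-1}$ is not a power of the Teichm\"uller character. Hence some $N\mathfrak a-\sigma_{\mathfrak a}$ maps to a unit of $\Lambda_m$.

The explicit reciprocity law \cite[Proposition~15.9]{Kato} computes the dual exponential of this system over every finite extension of $K$ inside $K(p^\infty\ff m)$. At the character $\chi^{k-2}\psi\xi$, it gives
\[
L_{p\ff m}(\bar\phi,\psi^{-1}\xi^{-1},k-1)=L^{(m)}(f,\psi^{-1}\xi^{-1},k-1),
\]
divided by the period of $\phi$ attached to our basis. This is Theorem~\ref{kato}(b) for CM forms.

\subsection{Proof of Theorem~\ref{A}}
Let $\Lambda_2$ be the Iwasawa algebra over $\OO$ of the $\ZZ_p^2$-extension of $K$, and put $\TT_2=\OO(\eta\theta^{-1})\otimes\Lambda_2$. Write $H^i_2=H^i(\OO_K[1/p\ff],\TT_2)$, and let $\zeta\in H^1_2$ be the image of $z_{p^\infty\ff}$.

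\begin{theorem}\label{jlk}
The $\Lambda_2$-modules $H^1_2/\Lambda_2\zeta$ and $H^2_2$ are torsion and have the same characteristic ideal.
\end{theorem}
\begin{proof}
This is \cite[Theorem~5.2]{JLK}, which extends Rubin's theorem to all primes and all characters of finite order. To apply it, write $\eta\theta^{-1}\chi^{-1}$ as the product of a character of finite order and a character of the $\ZZ_p^2$-extension, and twist by the latter. The ideal generated by the $N\mathfrak a-\sigma_{\mathfrak a}$, which appears there, is the unit ideal in our case.
\end{proof}

\begin{proposition}\label{cmmc}
Conjecture~\ref{mc} holds for $f$ and every $\theta$.
\end{proposition}
\begin{proof}
The residual character of $\TT_2$ is non-trivial. So $\RG(\OO_K[1/p\ff],\TT_2)$ is represented by a complex $\Lambda_2^{s+1}\to\Lambda_2^s$ in degrees $1$ and $2$. Let $b$ be the vector of signed maximal minors of its matrix. Then $H^1_2$ is generated by $b/\gcd(b)$, and $H^2_2$ has characteristic ideal $(\gcd(b))$. Theorem~\ref{jlk} therefore says that $\zeta$ is a unit multiple of $b$.

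This relation is preserved by $\Lambda_2\to\Lambda$, which sends $\zeta$ to $z_1\ne0$. Write $H^i_1=H^i(\OO_K[1/p\ff],\TT_2\otimes\Lambda)$. Reversing the argument over $\Lambda$, we obtain
\begin{equation}\label{descent}
\Char_\Lambda(H^1_1/\Lambda z_1)=\Char_\Lambda(H^2_1).
\end{equation}
Iwasawa cohomology classes are unramified outside $p$, so $H^1_1=H^1(G_S,\TT)$. Poitou--Tate duality gives exact sequences
\begin{gather*}
0\to H^1_1/\Lambda z_1\to\col^\pm(H)/\Lambda L_p^\pm\to X^\pm\to X_H\to0,\\
0\to X_H\to H^2_1\to\bigoplus_{v\mid p\ff}H^2(K_v,\TT_2\otimes\Lambda).
\end{gather*}
The local term at $p$ vanishes by assumption (1). The terms at $v\mid\ff$ are finite, because $\eta$ is ramified there. So $X_H$ and $H^2_1$ have the same characteristic ideal. Since $\col^\pm(H)$ has finite index in $g^\pm\Lambda$, the result follows from \eqref{descent}.
\end{proof}

Theorem~\ref{A} now follows from Corollary~\ref{equiv}. We end with the case of Pollack and Rubin.

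\begin{corollary}
Let $f$ correspond to a CM elliptic curve over $\QQ$ with good supersingular reduction at the odd prime $p$. Then Theorem~\ref{A}(a),(b) and Theorem~\ref{C} apply for every $\theta$, and give $X^\pm$ up to isomorphism and passage to the adjoint. If $\theta^2\ne1$, then $\Fitt_i(X^\pm)=\Theta_i^\pm$ for all $i$.
\end{corollary}
\begin{proof}
Assumption (1) holds as $k=2$. Inertia at $v\mid N$ acts through a group of order dividing $2\,\#\OO_K^\times$. This is prime to $p$, so the conductor does not drop. The projective image of $G_\QQ$ on $\bar T$ is dihedral and contains an element of order $p+1>2$. So the only non-trivial character fixing $\bar T$ under twisting is that of $K$. Hence $\bar T$ is not induced from a real quadratic field, and $\bar T\otimes\theta^{-1}$ is self-dual only if $\theta^2=1$. Finally, the images of $\col^\pm$ are principal by \cite[\S8]{Kob}.
\end{proof}

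\end{document}
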